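\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\m}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fc}{\mathfrak c}
\newcommand{\M}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\T}{\mathcal T}
\newcommand{\free}[1]{k\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

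\begin{document}

\title{The isomorphism problem for matrix Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of a differential graded associative algebra $A$ is remembered by the differential graded Lie algebras $\gl_n(A)$. We work in characteristic zero, with algebras that have finite-dimensional cohomology and need not be unital. We prove that $\gl_n(A)$ and $\gl_n(B)$ are quasi-isomorphic for infinitely many $n$ if and only if, up to quasi-isomorphism, $B$ is obtained from $A$ by reversing the product of a direct factor. As a consequence, the Malcev Lie algebra of a finitely presented group is determined by the abstract singularities of its representation schemes at the trivial representation. We also answer a question of Manetti by showing that the range in his formality theorem is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
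\tableofcontents

\section*{Introduction}

The problem of recovering an associative product from its commutator was made into a programme by I.~Herstein \cite{Her}. For the Lie algebra $\gl_n(A)$ of matrices with entries in an algebra $A$, there is one evident ambiguity, the isomorphism
\[
\gl_n(A)\cong\gl_n(A^{\op})\ ,\qquad X\mapsto -X^{T}\ ,
\]
which can be applied to any direct factor of $A$. Classical results show that little else can happen when there are enough idempotents or when the algebra is prime, see \cite{BCM}. These hypotheses exclude nilpotent algebras, and the results do not cover algebras considered up to homotopy.

Both of these cases are central in deformation theory. The derived endomorphism algebra $A$ of an object $\mathcal E$ controls its noncommutative deformations, whereas $\gl_n(A)$ controls the ordinary deformations of $\mathcal E^{\oplus n}$. The Malcev Lie algebra of a group determines the germs of its representation schemes at the trivial representation \cite{GM, KM}. More generally, M.~Kontsevich and A.~Rosenberg \cite{KR} proposed to study a noncommutative space through its representation schemes, and \cite{BKR} provides the derived version of these. In each case, one would like to know whether the commutative objects determine the noncommutative one.

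For the passage from commutative to associative differential graded (dg) algebras, the analogous problem was solved in two stages. B.~Saleh \cite{Sal} showed that this passage reflects formality. R.~Campos, D.~Petersen, D.~Robert-Nicoud, and F.~Wierstra \cite{CPRW} then showed that it reflects quasi-isomorphism types. For matrix Lie algebras, the first stage was reached recently by M.~Manetti \cite{Man}: a dg algebra $A$ is formal if and only if $\gl_n(A)$ is formal for infinitely many $n$. Here we settle the problem for quasi-isomorphism types.

\begin{main}
Let $A$ and $B$ be dg associative algebras over a field of characteristic zero, not necessarily unital, with finite-dimensional cohomology. The following are equivalent.
\begin{enumerate}
\item The dg Lie algebras $\gl_n(A)$ and $\gl_n(B)$ are quasi-isomorphic for all $n$.
\item They are quasi-isomorphic for infinitely many $n$.
\item There are dg algebras $A_+$ and $A_-$ with $A\simeq A_+\times A_-$ and $B\simeq A_+\times A_-^{\op}$.
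\end{enumerate}
\end{main}

The quasi-isomorphisms in (2) are arbitrary. They need not respect the action of $\GL_n$, even on cohomology, and those for different $n$ need not be related. The proof is effective in each arity. For ordinary finite-dimensional algebras, including nilpotent ones, a single value $n\ge\max(5,2\dim A+1)$ is enough.

The theorem has consequences which involve no differential. A finitely presented complete local algebra is determined by the formal germs of its representation schemes, up to reversing a free factor. The Malcev Lie algebra of a finitely presented group is determined by these germs with no ambiguity at all. We also answer Question~4.5 of \cite{Man}. Manetti shows that $\gl_n(A)$ detects the non-formality of $A$ in arities up to $n$, and asks whether it does so up to the Amitsur--Levitzki bound $2n-1$. We give a counterexample in arity $n+1$, for every $n\ge2$.

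If a quasi-isomorphism is $\GL_n$-equivariant, then invariant theory expresses it by trace polynomials and one can discard the traces. This idea goes back to J.-L.~Loday, D.~Quillen, and B.~Tsygan \cite{LQ,Tsy}, and it is the basis of \cite{Man}. Our main task is to obtain equivariance. We show that the linear symmetries of the minimal model of $\gl_n(A)$ contain an intrinsic ideal, which comes from vector fields with a constant term. Modulo this ideal, and up to a part of bounded dimension, they form a matrix Lie algebra over an associative algebra of \emph{multipliers}. The two actions of $\sln$, coming from $A$ and from $B$, can be compared inside this matrix algebra. They differ by a central idempotent, and a gauge transformation turns this idempotent into a decomposition of $A$.

\subsection*{\sc Layout}
Section~\ref{sec:germs} translates the problem into the language of formal germs and proves the splitting result. Section~\ref{sec:sym} describes the linear symmetries of matrix germs. Section~\ref{sec:rec} proves the Main Theorem. Section~\ref{sec:app} contains the applications and the counterexample.

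\subsection*{\sc Conventions}
The ground field $k$ has characteristic zero. Gradings are cohomological and the Koszul sign rule is in force. We write $\simeq$ for a zig-zag of quasi-isomorphisms, $M_n$ for $M_n(k)$, and $V$ for the standard representation of $\sln$. Completions are taken in each degree, and maps between complete algebras are continuous. We use two standard facts about linear algebraic groups over $k$: a torsor under a unipotent group has a $k$-point, and a connected subgroup lies in a subgroup $G$ as soon as its Lie algebra lies in that of $G$.

\section{Germs and their gauge group}\label{sec:germs}

In this section, we replace algebras by the dual bar constructions of their minimal models. We then give a criterion for such an object to be a free product.

\subsection{Germs}

Let $W$ be a finite-dimensional graded vector space. Let $\free W$ be its completed tensor algebra, with augmentation ideal $\m$. An element is $O(p)$ if it lies in $\m^p$. A derivation is $O(p)$ if it sends $W$ into $\m^p$, and it has \emph{length} $p$ if it sends $W$ into $W^{\otimes p}$. We use the same terms for a completed symmetric algebra $k[[E]]$.

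\begin{definition}[Germ]
A \emph{germ} is a pair $R=(\free W,d)$, where $d$ is a derivation of degree $1$ which is $O(2)$. A \emph{commutative germ} is a pair $(k[[E]],d)$ of the same kind.
\end{definition}

We do not impose $d^2=0$. The arguments do not use this equation, and omitting it allows us to truncate $d$.

\begin{definition}[$m$-isomorphism]
Let $2\le m\le\infty$. An \emph{$m$-isomorphism} $R\to R'$ is an isomorphism $\varphi$ of augmented graded algebras such that $\varphi d-d'\varphi$ sends the generators into $\m^{m+1}$. Here $\m^\infty=0$, and for $m=\infty$ we speak of an \emph{isomorphism}.
\end{definition}

The algebra automorphisms with linear part the identity are the $\exp(\xi)$, where $\xi$ is a degree $0$ derivation which is $O(2)$. They form the \emph{gauge group}, which acts on derivations by $e^{\ad\xi}$. For its description in terms of homotopy algebras, see \cite[Chapter~2]{DSV}. The next lemma is a standard argument in the manner of D.~Sullivan \cite{Sul}.

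\begin{lemma}\label{lem:limit}
Two germs that are $m$-isomorphic for every finite $m$ are isomorphic.
\end{lemma}

\begin{proof}
Let $G_m$ be the algebraic group of automorphisms of $(R/\m^{m+1},d)$. Let $I_m$ be the $G_m$-torsor of isomorphisms onto $(R'/\m^{m+1},d')$, which has a $k$-point by assumption. For $l\ge m$, the image of $I_l$ in $I_m$ is a torsor under the image of $G_l$, so it is closed. These images therefore stabilise to a subvariety $J_m$ with a $k$-point. The map $J_{m+1}\to J_m$ is surjective and its fibres are torsors under a unipotent group. Hence it is surjective on $k$-points. A compatible sequence of $k$-points is an isomorphism.
\end{proof}

The \emph{free product} $R_+*R_-$ of two germs is generated by $W_+\oplus W_-$, with the given derivation on each summand. The \emph{opposite} $R^{\op}$ is obtained by reversing the words that occur in $d$.

\subsection{Matrix germs}

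\begin{definition}[Matrix germ]
Let $R$ be a germ and let $E=W\otimes M_n^*$. For $w\in W$, let $[w]=(w_{ij})$ be the generic matrix, whose entries lie in $E$. Extend $w\mapsto[w]$ to an algebra map $R\to M_n(k[[E]])$. The \emph{matrix germ} $R_n$ is $k[[E]]$ with the derivation $d[w]=[dw]$.
\end{definition}

This construction preserves $m$-isomorphisms. The group $\GL_n$ acts on $R_n$ by conjugation, with infinitesimal action
\[
\rho(X)[w]=[w]X-X[w]\ .
\]
Sending $[w]$ to $[w]$ for $w\in W_+$, and to $[w]^T$ for $w\in W_-$, defines an isomorphism
\begin{equation}\label{eq:transp}
(R_+*R_-)_n\cong(R_+*R_-^{\op})_n\ .
\end{equation}

We recall the standard dictionary, see \cite[Chapters~10--11]{LV}. Let $A$ be a dg algebra with finite-dimensional cohomology $H$. Its minimal $A_\infty$-model amounts to a germ $R(A)$ with $W=(H[1])^*$ and $d^2=0$. This gives a bijection between quasi-isomorphism classes of such algebras and isomorphism classes of germs with $d^2=0$. It sends direct products to free products and opposites to opposites. In the same way, dg Lie algebras correspond to commutative germs. The germ of $\gl_n(A)$ is $R(A)_n$, because tensoring with $M_n$ and symmetrising preserve minimality and quasi-isomorphisms \cite[Proposition~2.8]{Man}.

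\subsection{Multipliers}

Let $X$ be an additional letter of degree $0$. Let $RXR$ be the completed span of the words in $W$ and $X$ that contain $X$ exactly once. Lengths count only the letters from $W$. A degree $0$ linear map $\Theta\colon W\to RXR$ extends to $R$ by the Leibniz rule; it is a double derivation in the sense of \cite{VdB}. A derivation $\delta$ of $R$ extends to $RXR$ by $\delta X=0$, so the bracket $[\delta,\Theta]$ is defined.

\begin{definition}[Multiplier]
An \emph{$m$-multiplier} of $R$ is a pair $(\lambda,\mu)$ of degree $0$ endomorphisms of $W$ for which there is a double derivation $\Theta$ with
\[
\Theta(w)=\mu(w)X-X\lambda(w)+O(2)\qquad\text{and}\qquad[d,\Theta]=O(m+1)\ .
\]
We denote the space of $m$-multipliers by $\M_m$.
\end{definition}

This is a homotopy version of the multiplications of G.~Hochschild \cite{Hoc}. The double derivation $w\mapsto wX-Xw$ shows that $1=(\id,\id)$ is a multiplier. For finite $m$, the solutions $\Theta$ modulo $O(m+1)$ form an inverse system of finite-dimensional vector spaces. It satisfies the Mittag-Leffler condition, so $\M_m=\M_\infty$ for all large $m$.

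\begin{proposition}\label{prop:split}
Let $2\le m\le\infty$ and let $\pi$ be a projector with $(\pi,\pi)\in\M_m$. Put $W_+=\operatorname{im}\pi$ and $W_-=\ker\pi$. Then there are germs $R_\pm$ generated by $W_\pm$ and an $m$-isomorphism $R\to R_+*R_-$ whose linear part is the identity.
\end{proposition}

We call such an $m$-isomorphism an \emph{$m$-splitting along $\pi$}.

\begin{proof}
Give the letters of $W_+$ the colour $1$ and those of $W_-$ the colour $0$. Consider a term $w\mapsto w_1\cdots w_p$ of a derivation, with $p\ge1$. Let $s_i$ be the colour of $w_i$, and let $s_0=s_{p+1}$ be the colour of $w$. The term is \emph{pure} if all these colours agree, and \emph{mixed} otherwise. Let $\nu$ be the operator that multiplies it by $\sum_{i=0}^p(s_i-s_{i+1})^2$. Thus $\nu$ vanishes on pure derivations and is invertible on mixed ones.

Define an operator $\kappa$ from double derivations to mixed derivations by
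\[
\kappa\big(w\mapsto w_1\cdots w_iXw_{i+1}\cdots w_p\big)=(s_i-s_{i+1})\,\big(w\mapsto w_1\cdots w_p\big)\ .
\]
Let $\Theta=\Theta_1+\Theta_2+\cdots$ be a double derivation for $(\pi,\pi)$, decomposed by length. The bracket of $\Theta_1$ with the term above is the sum over $i$ of its copies with $X$ inserted in position $i$, with coefficient $s_i-s_{i+1}$. This gives the first of the two identities
\begin{equation}\label{eq:kappa}
\kappa[\Theta_1,\xi]=\nu\xi\ ,\qquad \kappa[\delta,\Theta_j]=[\delta,\kappa\Theta_j]\quad\text{for pure }\delta\ .
\end{equation}
The second holds because composing with a pure term, on either side, does not change the two colours adjacent to $X$.

Conjugate both $d$ and $\Theta$ by $\exp(\xi)$, where $\xi=\nu^{-1}\kappa\Theta_j$ and $j\ge2$. This fixes $\Theta_1,\dots,\Theta_{j-1}$ and replaces $\Theta_j$ by $\Theta_j-[\Theta_1,\xi]$, which is killed by $\kappa$. Do this for $j=2,3,\dots$ in turn. The product converges in the gauge group, so we may assume that $\kappa\Theta_j=0$ for all $j\ge2$.

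Now let $p\le m$, and suppose that the components $d_2,\dots,d_{p-1}$ of $d$ are pure. The length $p$ part of $[d,\Theta]$ gives
\[
[d_p,\Theta_1]+\sum_{j=2}^{p-1}[d_{p+1-j},\Theta_j]=0\ .
\]
Applying $\kappa$ and using \eqref{eq:kappa}, we find $\nu d_p=0$. By induction, $d_p$ is pure for all $p\le m$, and these components define $R_\pm$.
\end{proof}

\section{Linear symmetries of matrix germs}\label{sec:sym}

In this section, we express the linear symmetries of $R_n$ in terms of the multipliers of $R$. We fix a finite $m\ge2$ and an integer $n\ge m+3$, and we write $\M=\M_m$ and $h=\dim W$.

\subsection{An intrinsic ideal}

Let $(k[[E]],d)$ be any commutative germ. Let $G\subset\GL(E)$ be the image of the algebraic group of automorphisms of $(k[[E]]/\m^{m+1},d)$. The kernel is unipotent, so every $k$-point of $G$ is the linear part of an $m$-automorphism. The Lie algebra $\fd$ of $G$ consists of the linear parts of the degree $0$ derivations $\delta=O(1)$ with $[d,\delta]=O(m+1)$.

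\begin{definition}[Central symmetries]
Let $K\subset E$ be the space of linear parts of the functions $f\in\m$ with $df=O(m+1)$. Let $N\subset E$ be the common kernel of the constant terms $\xi(0)\colon E\to k$ of the derivations $\xi$, of any degree, with $[d,\xi]=O(m)$. The space $\fc$ of \emph{central symmetries} consists of the degree $0$ endomorphisms of $E$ that vanish on $N$ and take values in $K$.
\end{definition}

For an ordinary Lie algebra, these are the derivations that map the abelianisation to the centre. The linear part of an $m$-isomorphism carries $G$, $\fd$, $K$, $N$, and $\fc$ to their counterparts.

\begin{lemma}\label{lem:c}
The Lie algebra $\fd$ preserves $K$ and $N$, and contains $\fc$ as an ideal. The invertible elements of $1+\fc$ lie in $G$.
\end{lemma}

\begin{proof}
Let $\delta$, $f$, and $\xi$ be as above. Then $d(\delta f)=O(m+1)$ and $[d,[\delta,\xi]]=O(m)$, so $\fd$ preserves $K$ and $N$. Moreover
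\[
[d,f\xi]=df\cdot\xi\pm f\,[d,\xi]=O(m+1)\ ,
\]
and the linear parts of the degree $0$ derivations $f\xi$ span $\fc$. Hence $\fc$ is an ideal of $\fd$. Since $\fc$ is closed under composition, the invertible elements of $1+\fc$ form a connected algebraic group with Lie algebra $\fc$.
\end{proof}

\subsection{Trace polynomials}

Let $\mathcal X$ be one of the sets of letters $\emptyset$, $\{X\}$, $\{X,Y\}$, all of degree $0$. A \emph{trace monomial} is a formal expression
\[
u_0\tr(u_1)\cdots\tr(u_t)\ ,
\]
where the $u_i$ are words in $W$ and $\mathcal X$, and only $u_0$ may be empty. The symbols $\tr(u_i)$ are graded cyclic and graded central. Let $\T(\mathcal X)$ be the span of the monomials in which each letter of $\mathcal X$ occurs exactly once. As before, the length counts the letters from $W$.

\begin{theorem}[Procesi \cite{Pro}, Razmyslov \cite{Raz}]\label{thm:PR}
If $p+|\mathcal X|<n$, then evaluation on matrices identifies the length $p$ part of $\T(\mathcal X)$ with the space of $\GL_n$-equivariant multilinear maps $M_n^{\mathcal X}\to M_n(S^pE)$.
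\end{theorem}

The usual statement is that the multilinear trace monomials form a basis of $\Hom_{\GL_n}(M_n^{\otimes q},M_n)$ for $q<n$. The form above follows by tensoring with $W^{\otimes p}$ and taking coinvariants under the symmetric group.

Thus, modulo $O(m+1)$, an equivariant multilinear family of derivations of $R_n$ is the same thing as a linear map $\theta\colon W\to\T(\mathcal X)$. Its bracket with $d$ is given by the formal expression
\[
[d,\theta](w)=d\,\theta(w)-(-1)^{|\theta|}\theta(dw)\ .
\]
The \emph{shape} of a monomial is what remains after erasing the letters from $W$, where emptied traces are kept. For instance, $wXw'\tr(Yw'')\tr(w)$ has shape $X\tr(Y)\tr(\,)$. Since $dw$ contains no trace, both $d$ and $[d,-]$ preserve shapes.

We will use this as follows. By complete reducibility, an equivariant family of elements of $K$, of $N^\perp$, or of $\fd$ lifts to an equivariant family of functions $f$, derivations $\xi$, or derivations $\delta$ satisfying the defining equation. Each shape component of the lift then satisfies the same equation.

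From now on, the commutative germ is $R_n$. The $\GL_n$-module $E$ is the sum of $W\otimes\sln^*$ and $W\otimes\tr$. The multiplicity spaces of the adjoint representation in $K$ and $N$ are
\[
K_W=\{w\mid w_{12}\in K\}\qquad\text{and}\qquad N_W=\{w\mid w_{12}\in N\}\ .
\]
Put $K_0=K_W\otimes M_n^*$ and $N_0=N_W\otimes M_n^*$. Let $C$ be the space of degree $0$ endomorphisms of $W$ that vanish on $N_W$ and take values in $K_W$. Put $\fc_0=C\otimes\End(M_n^*)$.

\begin{lemma}\label{lem:KN}
We have inclusions $K_0\subset K$ and $N\subset N_0$, both of codimension at most $h$. In particular, $\fc_0\subset\fc$.
\end{lemma}

\begin{proof}
For $w\in K_W$, lift the family $\tr(Xw)-\frac1n\tr(X)\tr(w)$ of elements of $K$. The component of shape $\tr(X)$ shows that $\tr(X[w])\in K$ for all $X\in M_n$.

For $z\in N_W^\perp$, lift the family $[w]\mapsto z(w)\big(X-\frac1n\tr(X)\big)$ of elements of $N^\perp$. The component of shape $X$ shows that $z\otimes M_n\subset N^\perp$.

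The quotients $K/K_0$ and $N_0/N$ have no adjoint constituent, so their dimensions are at most $h$.
\end{proof}

Call a letter from $W$ in a trace monomial \emph{inner} if it lies inside a trace, or between $X$ and $Y$ in the word $u_0$. Call it \emph{outer} otherwise.

\begin{lemma}\label{lem:inner}
Let $\theta\colon W\to\T(X,Y)$ have degree $0$, with $\theta=O(1)$ and $[d,\theta]=O(m+1)$. Let $\theta^{\mathrm{out}}$ be the sum of its terms with no inner letter. Then $[d,\theta^{\mathrm{out}}]=O(m+1)$, and the linear part of $\theta-\theta^{\mathrm{out}}$ lies in $\fc$ for all $X,Y\in M_n$.
\end{lemma}

\begin{proof}
Let $\theta_{i,j}$ be the part of $\theta$ with $i$ outer and $j$ inner letters. Write $[d,-]=\partial_{\mathrm{in}}+\partial_{\mathrm{out}}$, where $\partial_{\mathrm{in}}$ applies $d$ to the inner letters. Since $d=O(2)$, the operator $\partial_{\mathrm{in}}$ preserves $i$, strictly increases $j$, and vanishes when $j=0$. The operator $\partial_{\mathrm{out}}$ preserves $j$ and strictly increases $i$.

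The part $j=0$ of $[d,\theta]$ is $[d,\theta^{\mathrm{out}}]$, which proves the first claim. It remains to show that $\phi=\theta_{0,1}$ lies in $\fc$.

The part $i=0$ of $[d,\theta](w)$ is $d(\theta_{0,\bullet}(w))$, and $\theta_{0,\bullet}=\phi+O(2)$. So each entry of $\phi[w]$ is the linear part of a function $f$ with $df=O(m+1)$. Hence $\phi(E)\subset K$.

The part $j=1$ of $[d,\theta]$ is $\partial_{\mathrm{out}}\theta_{\bullet,1}$. Choose a homogeneous basis $(x_a)$ of $E$, and evaluate the unique inner letter in a second copy $(\bar x_a)$ of these variables. Then $\theta_{\bullet,1}$ becomes $\sum_a\bar x_a\xi_a$ for some derivations $\xi_a$ of $R_n$, and $\partial_{\mathrm{out}}\theta_{\bullet,1}$ becomes $\sum_a\pm\bar x_a[d,\xi_a]$. Therefore $[d,\xi_a]=O(m)$ for every $a$. As $\phi=\sum_ax_a\,\xi_a(0)$, we get $\phi(N)=0$.
\end{proof}

\subsection{The structure theorem}

For $X\in M_n$ and a pair $a=(\lambda,\mu)$, define endomorphisms of $E$ by
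\[
r(X\otimes a)[w]=[\mu w]X\ ,\qquad \ell(X\otimes a)[w]=X[\lambda w]\ ,\qquad\Phi=r-\ell\ .
\]
Evaluating double derivations on matrices shows that $\Phi(M_n\otimes\M)\subset\fd$. Note that $\rho(X)=\Phi(X\otimes1)$.

\begin{theorem}\label{thm:structure}\leavevmode
\begin{enumerate}
\item We have $\fd=\fc+\Phi(M_n\otimes\M)+\fd^{\GL_n}$.
\item The components of a multiplier preserve $K_W$ and $N_W$. A multiplier $a$ satisfies $\Phi(\sln\otimes a)\subset\fc$ if and only if $a\in C\times C$.
\item The space $\M$ is a unital algebra for the product $(\lambda,\mu)(\lambda',\mu')=(\lambda'\lambda,\mu\mu')$, and it contains $C\times C$ as an ideal. Any two multipliers satisfy $[\lambda,\mu']\in C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The module $\fd$ is a direct summand of $\End(E)\cong\End(W)\otimes M_n\otimes M_n$. It is therefore spanned by the values of equivariant bilinear families. We lift such a family to $\theta$, and we may assume that $\theta$ has a single shape. By Lemma~\ref{lem:inner}, we may replace $\theta$ by $\theta^{\mathrm{out}}$.

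In $\theta^{\mathrm{out}}$, the traces contain only $X$ and $Y$, so they form a common scalar factor. The letters $X,Y$ that occur in $u_0$ form a block $U$. If $U$ is empty, the remaining factor is a derivation of $R$, whose linear part lies in $\fd^{\GL_n}$. Otherwise, the remaining factor is obtained by substituting $U$ into a double derivation $\Theta$ with $[d,\Theta]=O(m+1)$. Its linear part then lies in $\Phi(M_n\otimes\M)$.

(2) For distinct indices $i,j,l$ and matrix units $e_{il}$, $e_{lj}$, we have
\[
\Phi(e_{il}\otimes a)(w_{ij})=-(\lambda w)_{lj}\ ,\qquad \Phi(e_{lj}\otimes a)(w_{ij})=(\mu w)_{il}\ .
\]
Both claims follow from these formulas and from Lemmas~\ref{lem:c} and~\ref{lem:KN}.

(3) For $a\in C\times C$, the family $\Phi(X\otimes a)$ lies in $\fc_0\subset\fd$. The component of shape $X$ of a lift is a double derivation, which shows that $a\in\M$.

For $a,a'\in\M$, the family $[\Phi(X\otimes a),\Phi(Y\otimes a')]$ lies in $\fd$. Its component of shape $XY$ is
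\[
[w]\longmapsto[\mu\mu'w]\,XY-XY\,[\lambda'\lambda w]-X\,\big[(\lambda\mu'-\mu'\lambda)w\big]\,Y\ .
\]
Apply Lemma~\ref{lem:inner} to the corresponding component of a lift. The first two terms give $(\lambda'\lambda,\mu\mu')\in\M$. The third term lies in $\fc$, and setting $X=Y=1$ gives $[\lambda,\mu']\in C$. Finally, $C\times C$ is an ideal by (2).
\end{proof}

We put $\oM=\M/(C\times C)$. This algebra, which may be zero, has dimension at most $2h^2$.

\begin{corollary}\label{cor:group}
The map $\Phi$ induces a morphism of Lie algebras $\overline\Phi\colon\gl_n(\oM)\to\fd/\fc$, whose kernel is central and contained in $1\otimes\oM$. For every $g\in\GL_n(\oM)$, there is $\hat g\in G(k)$ such that
\[
\hat g\,\overline\Phi(u)\,\hat g^{-1}=\overline\Phi(gug^{-1})\qquad\text{for all }u\ .
\]
\end{corollary}

\begin{proof}
Let $\mathcal B$ be the algebra of degree $0$ endomorphisms of $E$ that preserve $K_0$ and $N_0$. It contains $\fc_0$ as an ideal. The map $r\colon M_n(\M)\to\mathcal B$ is a homomorphism and $\ell$ is an antihomomorphism. By Theorem~\ref{thm:structure}(3), their images commute modulo $\fc_0$. Hence $\overline\Phi$ is a morphism of Lie algebras.

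By Theorem~\ref{thm:structure}(2), its kernel has no adjoint constituent, so it lies in $1\otimes\oM$. This kernel is an ideal and $[1\otimes a,X\otimes b]=X\otimes[a,b]$, so it is central.

The formula $g\mapsto r(g)\ell(g)^{-1}$ defines a morphism of algebraic groups from $\GL_n(\M)$ to $(\mathcal B/\fc_0)^\times$. The preimage in $\mathcal B^\times$ of its image is connected, with Lie algebra $\fc_0+\Phi(M_n\otimes\M)\subset\fd$. So this preimage lies in $G$. Units lift along surjections of finite-dimensional algebras, so we can lift $g$ to $\GL_n(\M)$ and take $\hat g=r(g)\ell(g)^{-1}$.
\end{proof}

\begin{remark}
The algebra $\oM$ plays the role of the coordinate algebra of a root-graded Lie algebra in the sense of S.~Berman and R.~Moody \cite{BM}. We do not need their recognition theorem.
\end{remark}

\section{Reconstruction}\label{sec:rec}

In this section, we show that the action of $\sln$ on a matrix germ is unique up to conjugation and partial transposition. We deduce the reconstruction theorem, first at finite order and then in general.

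\subsection{Uniqueness of the action}

Given a degree $0$ projector $\pi$ of $W$, let $\rho^\pi(X)$ be the endomorphism of $E$ equal to $\rho(X)$ on $W_+\otimes M_n^*$ and to $\rho(-X^T)$ on $W_-\otimes M_n^*$.

\begin{proposition}\label{prop:conj}
Let $n\ge\max(m+3,2h+1)$ and let $R'_n\to R_n$ be an $m$-isomorphism. Let $\rho'\colon\sln\to\fd$ be the standard action for $R'$, transported by its linear part. Then $\rho'$ is conjugate under $G(k)$ to $\rho^\pi$, for some projector $\pi$ with $(\pi,\pi)\in\M_m$.
\end{proposition}

\begin{proof}
Call an $\sln$-module \emph{small} if it is a sum of adjoint and trivial representations. The generators of $R$ and $R'$ have the same graded dimension, so $\rho$ and $\rho'$ define isomorphic small graded modules on $E$. Apply Theorem~\ref{thm:structure}(1) to $R$ and to $R'$. It shows that, for both actions, the module $\fd/\fc$ is small. Its invariants have dimension at most $\dim\End_{\sln}(E)=2h^2$.

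\smallskip\noindent\emph{Step 1: lifting to matrices.}
Let $\mathfrak p\subset\fd/\fc$ be the subalgebra generated by the adjoint isotypic component for $\rho$. It is normalised by the invariants, so it is an ideal. It lies in the image of $\overline\Phi$, and its codimension is at most $2h^2<\dim\sln$. Since $\sln$ is simple, $\rho'$ takes values in $\mathfrak p$ modulo $\fc$. By Levi's theorem, there is a morphism
\[
\sigma\colon\sln\to\gl_n(\oM)\qquad\text{with}\qquad\overline\Phi\sigma=\rho'\bmod\fc\ .
\]
By Corollary~\ref{cor:group}, the module $M_n(\oM)$ is small for the action $\ad\sigma$, and its invariants have dimension at most $4h^2<n^2$.

\smallskip\noindent\emph{Step 2: normalising $\sigma$.}
Let $U$ be a simple module over $M_n(\oM)\otimes\bar k$, viewed as an $\sln$-module through $\sigma$. Then $\dim U\ge n$, and $\End(U)$ is a quotient of $M_n(\oM)\otimes\bar k$. If $U$ has constituents with highest weights $\alpha$ and $\beta$, then $\End(U)$ has one with highest weight $\alpha+\beta^*$. This weight must be $0$ or $\omega_1+\omega_{n-1}$. Hence $U$ is a multiple of $V$, of $V^*$, or of the trivial module. The last case would give at least $n^2$ invariants, so it does not occur.

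It follows that the annihilator of $V\oplus V^*$ in the enveloping algebra of $\sln$ acts by zero on the left regular module of $M_n(\oM)$. So $\sigma$ is the composite of $X\mapsto(X,-X^T)$ with a unital algebra map
\[
M_n\times M_n\to M_n(\oM)\ .
\]
Let $\epsilon$ be the image of $(1,0)$. The two off-diagonal Peirce components of $\epsilon$ are multiples of $V\otimes V$ and $V^*\otimes V^*$. They are small, so they vanish. Thus $\epsilon$ is central, and it belongs to $\oM$.

By the Krull--Schmidt theorem, two unital maps from $M_n$ to a finite-dimensional algebra are conjugate. We apply this to the two factors defined by $\epsilon$ and use Corollary~\ref{cor:group}. After conjugating $\rho'$ by an element of $G(k)$, we may assume that
\[
\sigma(X)=X\otimes\epsilon-X^T\otimes(1-\epsilon)\ .
\]

\smallskip\noindent\emph{Step 3: the projector.}
Lift $\epsilon$ to an idempotent $a=(\lambda,\mu)$ of the finite-dimensional algebra $\M$, and put
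\[
\tau(X)=\Phi\big(X\otimes a-X^T\otimes(1-a)\big)\in\fd\ .
\]
We have $\tau\equiv\rho'$ modulo $\fc$, so $\tau$ and $\rho'$ agree on $N$ and on $E/K$.

On $N_W$ and on $W/K_W$, the projectors $\lambda$ and $\mu$ commute, because $[\lambda,\mu]\in C$. Hence $\tau$ defines representations on $N_0$ and on $E/K_0$. A joint eigenvector with distinct eigenvalues for $\lambda$ and $\mu$ would contribute a summand $V\otimes V$ or $V^*\otimes V^*$. This summand contains $S^2V$ or $S^2V^*$, which has dimension greater than $h$. By Lemma~\ref{lem:KN}, that constituent would occur in $N$ or in $E/K$. This is impossible, since both are small.

So $\lambda=\mu$ on $N_W$ and on $W/K_W$, which means that $\lambda-\mu\in C$. Put $\pi=\lambda$. Then $(\pi,\pi)=a+(0,\lambda-\mu)$ is a multiplier, and $\rho'\equiv\rho^\pi$ modulo $\fc$.

\smallskip\noindent\emph{Step 4: removing the central symmetries.}
Let $\sln$ act on endomorphisms of $E$ by $X\cdot u=\rho^\pi(X)u-u\rho'(X)$. This action preserves $\fc$, and $X\cdot1\in\fc$. By Whitehead's lemma, $1+\fc$ contains an intertwiner from $\rho'$ to $\rho^\pi$.

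An element of $1+\fc$ induces the identity on $N$ and on $E/(N+K)$. So it is invertible as soon as it is invertible on $Q=(N+K)/N$. The map from $\fc$ to the degree $0$ endomorphisms of $Q$ is equivariant and surjective, hence surjective on invariants. Therefore every degree $0$ module map $(Q,\rho')\to(Q,\rho^\pi)$ is induced by an intertwiner in $1+\fc$.

These two graded modules are isomorphic, because the two actions are isomorphic on $E$ and coincide on $N$ and on $E/(N+K)$. So $1+\fc$ contains an invertible intertwiner. It lies in $G(k)$ by Lemma~\ref{lem:c}.
\end{proof}

\subsection{Reconstruction at finite order}

\begin{lemma}\label{lem:equiv}
Let $n>m$. If there is an $m$-isomorphism $\varphi\colon R'_n\to R''_n$ whose linear part is $\sln$-equivariant, then $R'$ and $R''$ are $m$-isomorphic.
\end{lemma}

\begin{proof}
The standard action of $\sln$ on $R''_n/\m^{m+1}$ and the one transported by $\varphi$ have the same linear part. They thus define two Levi factors of $\sln\ltimes\mathfrak u$, where $\mathfrak u$ is the nilpotent Lie algebra of degree $0$ derivations of $R''_n/\m^{m+1}$ that are $O(2)$ and commute with $d$. By Malcev's theorem, these factors are conjugate under $\exp\mathfrak u$. So we may assume that $\varphi$ is equivariant modulo $\m^{m+1}$.

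By Theorem~\ref{thm:PR}, $\varphi$ is then given by trace polynomials, and the equation $\varphi d'=d''\varphi$ holds formally up to length $m$. Setting all traces equal to zero is an algebra map that commutes with $d''$. It yields a map $\varphi_0\colon R'\to R''$ satisfying the same equation. The linear part of $\varphi_0$ describes the action of $\varphi$ on the off-diagonal entries of the generic matrices, so it is invertible.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $m\ge2$ be finite and let $n\ge\max(m+3,2\dim W+1)$. Suppose that $R_n$ and $R'_n$ are $m$-isomorphic. Then there is a projector $\pi$ with $(\pi,\pi)\in\M_m$ such that, for every $m$-splitting $R\to R_+*R_-$ along $\pi$, the germ $R'$ is $m$-isomorphic to $R_+*R_-^{\op}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:conj}, there is an $m$-isomorphism $R'_n\to R_n$ whose linear part carries the standard action to $\rho^\pi$. Compose it with the map induced by the splitting, and then with \eqref{eq:transp}. The last map carries $\rho^\pi$ to the standard action, so Lemma~\ref{lem:equiv} applies.
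\end{proof}

\subsection{Passing to the limit}

\begin{theorem}\label{thm:germs}
Let $R$ and $R'$ be germs such that $R_n\cong R'_n$ for infinitely many $n$. Then there are germs $R_\pm$ with $R\cong R_+*R_-$ and $R'\cong R_+*R_-^{\op}$.
\end{theorem}

\begin{proof}
Let $P$ be the set of projectors $\pi$ with $(\pi,\pi)\in\M_\infty$. For each $\pi\in P$, use Proposition~\ref{prop:split} to choose a splitting $R\cong R^\pi_+*R^\pi_-$ along $\pi$. Put $R^\pi=R^\pi_+*(R^\pi_-)^{\op}$.

We claim that the germs $R^\pi$ fall into finitely many isomorphism classes. Fix $\pi$, and consider the $\pi'\in P$ such that $\pi'$ is injective on $\operatorname{im}\pi$ and $1-\pi'$ is injective on $\ker\pi$. They form a Zariski open neighbourhood of $\pi$. For such $\pi'$, the two composites $R^\pi_\pm\to R\to R^{\pi'}_\pm$ of an inclusion and a projection have injective linear parts. By a dimension count, these linear parts are bijective. Hence $R^\pi\cong R^{\pi'}$. The claim follows because $P$ is a noetherian topological space.

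For every large $m$, we have $\M_m=\M_\infty$. Theorem~\ref{thm:finite}, applied with a large enough $n$, shows that $R'$ is $m$-isomorphic to some $R^\pi$. One isomorphism class occurs for infinitely many $m$, and Lemma~\ref{lem:limit} concludes.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The isomorphism \eqref{eq:transp} shows that (3) implies (1), and (1) clearly implies (2). Assume (2), and apply Theorem~\ref{thm:germs} to $R(A)$ and $R(B)$. The factors $R_\pm$ satisfy $d^2=0$ because $R(A)$ does. They are therefore the germs of dg algebras $A_\pm$, which gives (3).
\end{proof}

\begin{remark}
The finiteness hypothesis cannot simply be removed. The first Weyl algebra $A$ is simple and isomorphic to its opposite. S.~P.~Smith \cite{Smi} found an algebra $B\not\cong A$ with $M_n(B)\cong M_n(A)$ for all $n\ge2$.
\end{remark}

\section{Applications and examples}\label{sec:app}

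In this section, we specialise the reconstruction theorems to algebras, spaces, and groups. We then show what a fixed size of matrices fails to detect.

\subsection{Associative and commutative algebras}

If $H^*(A)$ is not a direct product of two non-zero graded algebras, the Main Theorem gives $B\simeq A$ or $B\simeq A^{\op}$. This applies to the derived endomorphisms of an indecomposable perfect complex on a proper scheme. For ordinary algebras, one value of $n$ suffices.

\begin{corollary}
Let $A$ and $B$ be finite-dimensional associative algebras, not necessarily unital, and let $n\ge\max(5,2\dim A+1)$. Then $\gl_n(A)\cong\gl_n(B)$ if and only if $A\cong A_+\times A_-$ and $B\cong A_+\times A_-^{\op}$ for some algebras $A_\pm$.
\end{corollary}

\begin{proof}
The quadratic part of $d$ is dual to the product, so this is the case $m=2$ of Proposition~\ref{prop:split} and Theorem~\ref{thm:finite}.
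\end{proof}

For commutative algebras, we use \cite[Theorem~A]{CPRW}: over a field of characteristic zero, two commutative dg algebras that are quasi-isomorphic as associative dg algebras are quasi-isomorphic as commutative ones. No unit is required.

\begin{corollary}\label{cor:com}
Let $A$ and $B$ be commutative dg algebras, not necessarily unital, with finite-dimensional cohomology. If $\gl_n\otimes A\simeq\gl_n\otimes B$ for infinitely many $n$, then $A\simeq B$ as commutative dg algebras. If $H^*(A)$ is concentrated in degrees $2,\dots,D$, then one value $n\ge\max(D+3,2\dim H^*(A)+1)$ suffices.
\end{corollary}

\begin{proof}
Choose a minimal $C_\infty$-model of $A$. Then $d(W)$ lies in the completed free Lie algebra on $W$, so $d$ commutes with the antipode. This gives an isomorphism $R(A)\to R(A)^{\op}$ with linear part $-\id$. For any decomposition $R(A)\cong R_+*R_-$, the composite
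\[
R_-\to R(A)\to R(A)^{\op}\to R_-^{\op}
\]
also has linear part $-\id$, so it is an isomorphism. Theorem~\ref{thm:germs} now gives $R(A)\cong R(B)$, and we apply \cite[Theorem~A]{CPRW}.

In the second case, $W$ lies in degrees $1-D,\dots,-1$. For degree reasons, every $D$-isomorphism is then an isomorphism, so Theorem~\ref{thm:finite} with $m=D$ can replace Theorem~\ref{thm:germs}.
\end{proof}

Take for $A$ the augmentation ideal of a Sullivan model of a simply connected finite complex. Then the single dg Lie algebra $\gl_n\otimes A$, with $n$ as above, determines the rational homotopy type of the complex.

\subsection{Representation schemes}

Consider a finitely presented complete local algebra
\[
\Lambda=\free{x_1,\dots,x_g}/(r_1,\dots,r_s)\ ,\qquad r_i\in\m^2\ ,
\]
where the ideal is closed. Let $\Lambda_n$ be the ring of power series in the entries of the $[x_j]$, modulo the entries of the $[r_i]$. It is the formal germ of the scheme of $n$-dimensional representations of $\Lambda$ at the trivial one.

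\begin{theorem}\label{thm:rep}
The $k$-algebras $\Lambda_n$ and $\Lambda'_n$ are isomorphic for infinitely many $n$ if and only if there are decompositions into completed free products $\Lambda\cong\Lambda_+*\Lambda_-$ and $\Lambda'\cong\Lambda_+*\Lambda_-^{\op}$.
\end{theorem}

\begin{proof}
One direction is given by transposition. Conversely, suppose that $\Lambda_n\cong\Lambda'_n$. Comparing embedding dimensions gives $g=g'$. After adding zero relations, we may assume that $s=s'$. Let $R$ be the germ with generators $x_j$ of degree $0$ and $y_i$ of degree $-1$, with $dx_j=0$ and $dy_i=r_i$. Define $R'$ in the same way.

The given isomorphism lifts to an isomorphism of power series rings that matches the two ideals. In a local ring, two generating families of an ideal with the same finite cardinality differ by an invertible matrix. We use this matrix to extend the isomorphism to the entries of the $[y_i]$, and we obtain $R_n\cong R'_n$.

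Now apply Theorem~\ref{thm:germs}. The algebra $\Lambda$ is the quotient of $R^0$ by the closure of $d(R^{-1})$, and this construction commutes with free products and opposites.
\end{proof}

\begin{remark}
A finite-dimensional local algebra is never a non-trivial free product. It is therefore determined by the rings $\Lambda_n$ up to passing to the opposite. This applies to the contraction algebra of an irreducible flopping curve \cite{DW}, whose abelianisation $\Lambda_1$ loses information.
\end{remark}

\begin{corollary}
Two finitely presented groups $\Gamma$ and $\Gamma'$ have isomorphic Malcev Lie algebras over $k$ if and only if, for infinitely many $n$, the schemes $\Hom(\Gamma,\GL_n)$ and $\Hom(\Gamma',\GL_n)$ have isomorphic completed local rings at the trivial representation.
\end{corollary}

\begin{proof}
The Malcev Lie algebra of $\Gamma$ has a finite presentation by generators $x_j$ and Lie series $r_i$ with no linear term. The exponential identifies the completed local ring in question with $\Lambda_n$, for the algebra $\Lambda$ with the same presentation. This gives the known direction.

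Conversely, the germs $R$ and $R'$ in the proof of Theorem~\ref{thm:rep} are now those of minimal $C_\infty$-algebras, and $R_n\cong R'_n$ for infinitely many $n$. By Corollary~\ref{cor:com}, these $C_\infty$-algebras are isomorphic. So are the complete free dg Lie algebras on the $x_j$ and $y_i$ that are dual to them. Their cohomology in degree $0$ gives the two Malcev Lie algebras.
\end{proof}

\subsection{The range of detection}

Call a germ, or the corresponding algebra, \emph{formal up to arity $p$} if it is $p$-isomorphic to the germ defined by the quadratic part $d_2$ of $d$. In \cite{Man}, this is called gauge $(p-2)$-formality. Theorem~4.4 of that paper says that, for $p\le n$, an algebra $A$ is formal up to arity $p$ as soon as $\gl_n(A)$ is. Question~4.5 asks whether this remains true for $p\le2n-1$.

\begin{proposition}
For every $n\ge2$, there is a dg algebra $A$ with finite-dimensional cohomology such that $\gl_n(A)$ is formal and $A$ is not formal up to arity $n+1$.
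\end{proposition}

\begin{proof}
Let $R$ have closed generators $x,y,v,a_0,\dots,a_{n-1},b_0,\dots,b_{n-2}$ of degree $0$, and generators $s_0,\dots,s_{n-2},t,t',z$ of degree $-1$, with
\[
ds_j=xa_j-a_{j+1}y\ ,\quad dt=vx\ ,\quad dt'=va_0\ ,\quad dz=\sum_{j=0}^{n-2}a_jb_j+a_{n-1}y^{n-1}v\ .
\]
Since $d^2=0$, this is the germ of a dg algebra $A$.

\smallskip\noindent\emph{The germ $R_n$ is formal.}
We omit the brackets around generic matrices. Let $J$ be the ideal generated by the entries of the $ds_j$, $dt$, and $dt'$. Put $P=a_0v$. Modulo $J$, we have $Px=0$ and $\tr(x^iP)=0$ for all $i\ge0$. So, modulo $J$ and $\varepsilon^2$, the matrix $x+\varepsilon P$ has the same characteristic polynomial $\sum_j\chi_jT^j$ as $x$. The coefficient of $\varepsilon$ in its Cayley--Hamilton identity gives $\sum_{j=1}^n\chi_jx^{j-1}P\equiv0$. Since $\chi_n=1$ and $x^ja_0\equiv a_jy^j$ for $j\le n-1$, we obtain
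\[
a_{n-1}y^{n-1}v=-\sum_{j=0}^{n-2}\chi_{j+1}\,a_jy^jv+d\eta\ ,
\]
where the matrix $\eta$ is $O(2)$ and is linear in the entries of the $s_j$, $t$, and $t'$. In the coordinates $b'_j=b_j-\chi_{j+1}y^jv$ and $z'=z-\eta$, we have $dz'=\sum_ja_jb'_j$. The other formulas are unchanged, so the derivation is quadratic.

\smallskip\noindent\emph{The germ $R$ is not formal up to arity $n+1$.}
Suppose that it is. The linear part of an $(n+1)$-isomorphism between $d$ and $d_2$ commutes with $d_2$, so we may assume that it is the identity. Then $d=e^{\ad\xi}d_2+O(n+2)$ for some $\xi$. The lowest term of $e^{\ad\xi}d_2-d_2$ is that of $[\xi,d_2]$. Hence $d_{n+1}=[\xi_n,d_2]$, and evaluation on $z$ gives
\begin{equation}\label{eq:exact}
a_{n-1}y^{n-1}v=\sum_{j=0}^{n-2}\big(\xi_n(a_j)b_j+a_j\xi_n(b_j)\big)-d_2\xi_n(z)\ .
\end{equation}
Consider the module with basis $e,f_0,\dots,f_{n-1},g_0,\dots,g_{n-1}$ on which the only non-zero actions of the degree $0$ generators are
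\[
ve=f_0\ ,\qquad yf_i=f_{i+1}\ ,\qquad xg_i=g_{i+1}\ ,\qquad a_jf_j=g_j\ ,
\]
for $0\le i\le n-2$ and $0\le j\le n-1$. All the quadratic relations act by zero, and so does $d_2\xi_n(z)$. Apply \eqref{eq:exact} to $e$ and take the coefficient of $g_{n-1}$. The left-hand side gives $1$. The right-hand side gives $0$, since the $b_j$ act by zero and the image of $a_j$ is spanned by $g_j$. This is a contradiction.
\end{proof}

\end{document}
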